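\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Zin}{\mathsf{Zin}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
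\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\parabf}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\paraul}[1]{\medskip\noindent\underline{#1}.}

\title{Homology of $k$-Zinbiel operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bar homology of the symmetric $k$-Zinbiel operads, which F.~Hivert and V.~Pilaud defined on multipermutations, by an explicit quasi-isomorphism valid for all~$k$ and over any commutative ring.
We show that this homology consists of a Leibniz-like summand and of tensor products of cohomology groups of truncated free Lie algebras.
Finally, we answer their question on Koszulity: the $k$-Zinbiel operad is Koszul only for~$k=1$, while its associated graded operad and its binary suboperad are Koszul exactly for~$k \le 2$.
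\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\parabf{Zinbiel and Leibniz operads}
The shuffle product of words is the sum of two half products, distinguished by the word that supplies the first letter.
The identities satisfied by these half products define J.-L.~Loday's Zinbiel operad~\cite{Loday}.
Its operations of arity~$n$ are indexed by the permutations of~$[n]$, and its composition is a partial shuffle~\cite{CHNT}.
It is Koszul, and its dual is the Leibniz operad~\cite[Sect.~13.5]{LV}.
Hence its bar homology in arity~$n$ lies in a single degree, where it consists of $n$ copies of the dual of~$\Lie(n)$.

\parabf{$k$-Zinbiel operads}
F.~Hivert and V.~Pilaud~\cite{HP} refine this splitting by recording the origin of the first $k$ letters of a shuffle.
They realize the resulting citelangis operad inside a much larger operad~$\Zin_k$, the messy series $k$-Zinbiel operad, whose basis consists of all words containing each of the letters~$1, \dots, n$ exactly $k$ times.
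In~\cite[Sect.~7.2]{HP}, they ask whether~$\Zin_k$ is Koszul as a symmetric operad and what its dual is.
They also propose to study the suboperad~$\Zin_k^\bin$ generated by all its binary operations.
To our knowledge, neither generators nor relations of~$\Zin_k$ were known for any~$k \ge 2$.

\parabf{Bar homology and nilpotent Lie algebras}
The bar homology of an operad contains its generators, its relations and all its higher syzygies.
It is the Koszul dual when the operad is Koszul, and it replaces the Koszul dual otherwise.
Our main result describes it for~$\Zin_k$ in all arities and degrees (see Theorem~\ref{thm:main}).

The building blocks come from Lie theory.
Assign integer weights to the generators of a free Lie algebra, and kill all brackets of weight at least~$k$.
The multilinear cohomology of the quotient is computed by a complex~$\cM$ of forests.
We assemble copies of~$\cM$ by a subtraction-free recursion
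\[
\Gamma = \cC \oplus \big( \partial\Gamma \otimes T(\Gamma) \big)_{\ge k} \otimes \cM ,
\]
where~$\cC$ is a direct sum of copies of~$\cM$ and~$\partial$ appends a letter to a word.
The bar homology of~$\Zin_k$ in arity~$n$ is then the sum of $n^k$ copies of the dual of~$\Lie(n)$ and of the homology of one layer of~$\Gamma$.

For~$k = 1$, we have~$\Gamma = 0$ and we recover the Leibniz operad.
For~$k = 2$, all Betti numbers follow from an elementary power series recursion.
For~$k = 3$, the complexes~$\cM$ reduce to matching complexes, so that the rational Betti numbers are governed by self-conjugate partitions, and the integral homology has torsion.
For~$k \ge 4$, our result reduces the problem to the cohomology of these nilpotent Lie algebras, which we do not compute.
Their second cohomology is however elementary.
This gives, for every~$k$, the dimensions of the $k$-Leibniz operad dual to the binary part of~$\Zin_k$ (see Corollary~\ref{coro:Leibniz}).

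\parabf{Koszulity}
For~$k \ge 2$, the operad~$\Zin_k$ has no homogeneous presentation, whatever generators are chosen (see Theorem~\ref{thm:noGrading}).
It is therefore not Koszul, and the meaningful question concerns the graded operad~$\gr\Zin_k$ associated with the powers of its augmentation ideal.
Here there is a sharp threshold.
For~$k \ge 3$, the main theorem detects an essential cubic relation (see Theorem~\ref{thm:cubic}).
For~$k = 2$, it provides the generators and the dimension count for a quadratic rewriting system (see Theorem~\ref{thm:two}).
Thus~$\Zin_2$ is a non-trivial filtered deformation of a Koszul operad.

\parabf{Related work}
We use the universal property of the half shuffle~\cite{Loday} and the homology of the complex of trees~\cite{GK, Fresse}.
The homology of matching complexes is due to S.~Bouc~\cite{Bouc}.
Its link with the homology of free two-step nilpotent Lie algebras~\cite{JW, Sigg} is classical, see~\cite{Wachs}.
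The passage from rewriting to Koszulity follows~\cite{Hoffbeck, DK}.
Our generators are sums of linear extensions of tree-shaped multiposets, like the evaluations considered in~\cite[Sect.~5.2]{HP}.

\parabf{Tabular summary}
The following table holds over any field.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
& $k = 1$ & $k = 2$ & $k \ge 3$ \\
\hline
$\Zin_k$ & Koszul & not gradable & not gradable \\
$\gr\Zin_k$ & Koszul & Koszul & not quadratic \\
$\Zin_k^\bin$ & Koszul & Koszul & not quadratic \\
generators of~$\Zin_k$ & arity~$2$ & every arity~$\ge 2$ & every arity~$\ge 2$
\end{tabular}
\end{center}

\section{Preliminaries}

We fix an integer~$k \ge 1$ and a field~$\K$ of any characteristic.
Koszul signs are implicit in tensor products of complexes.
For a word~$u$ and a set of letters~$S$, we write~$u|_S$ for the subword formed by the letters in~$S$, and~$|u|_S$ for its length.

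\subsection{Operads and Koszulity}

We refer to~\cite{LV, Fresse}.
Our operads are symmetric, indexed by finite sets, zero in arity~$0$, and spanned by the unit in arity~$1$.
The \emph{bar complex}~$\B\cO$ of an operad~$\cO$ is spanned by the rooted trees with vertices labeled by operations of arity at least~$2$.
Its degree is the number of vertices, and its differential contracts edges.
The space~$H_1(\B\cO)$ consists of the minimal generators of~$\cO$, and~$H_2(\B\cO)$ of its minimal relations.
In characteristic~$0$, the space~$H_j(\B\cO)$ gives the generators of degree~$j-1$ of the minimal model of~$\cO$~\cite{Markl}.
Taking Euler characteristics shows that the series
\begin{equation}
\label{eq:Euler}
\sum_n \dim \cO(n) \frac{t^n}{n!}
\qquad\text{and}\qquad
\sum_{n,j} (-1)^j \dim H_j(\B\cO)(n) \frac{t^n}{n!}
\end{equation}
are compositional inverses.

\begin{definition}
A \emph{weight grading} of~$\cO$ is a grading, additive under composition, such that~$\cO$ is generated in weight~$1$.
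The operad is \emph{quadratic} if it has a weight grading for which~$H_2(\B\cO)$ has pure weight~$2$.
It is \emph{Koszul} if moreover~$H_j(\B\cO)$ has pure weight~$j$ for all~$j$.
\end{definition}

Generators of all arities are allowed here.
We filter~$\cO$ by the spans of the composites of at least $r$ operations of arity at least~$2$, and denote the associated graded operad by~$\gr\cO$.
Any weight grading identifies~$\cO$ with~$\gr\cO$.
We denote by~$\cO^\bin$ the suboperad generated by~$\cO(2)$.

\subsection{$k$-Zinbiel operads}

Let~$X(I)$ be the set of words containing each letter of the finite set~$I$ exactly $k$ times.
For~$w \in X(I)$ and~$\varnothing \ne S \subseteq I$, let~$w/S$ be obtained by replacing the first $k$ letters from~$S$ by a new letter~$*$ and erasing the other letters from~$S$.
We call these erased letters \emph{hidden}.
For instance, if~$k = 2$, $w = xzxyzy$ and~$S = \{x,y\}$, then~$w/S = {*}z{*}z$.

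\begin{definition}[{\cite[Sect.~5.2]{HP}}]
The \emph{$k$-Zinbiel operad} has components~$\Zin_k(I) = \K^{X(I)}$, and composition
\[
(f \circ_* g)(w) = f(w/S) \, g(w|_S),
\]
where~$S$ is the set of inputs of~$g$.
Bijections act by renaming letters.
\end{definition}

Identifying a word with its indicator function, this is the rule of~\cite{HP}: the first $k$ letters of the inner word replace the occurrences of~$*$, and its other letters are shuffled with everything that follows the last~$*$.
We write~$\one_u$ for the indicator function of the words starting with~$u$.

\subsection{Forests and the bar complex}

A \emph{forest} on~$I$ is a collection~$F$ of subsets of~$I$ of size at least~$2$, called \emph{nodes}, any two of which are nested or disjoint.
It is a \emph{tree} if~$I \in F$.

\begin{definition}
An \emph{$F$-move} transforms a word~$uxyv$ into~$uyxv$, provided that some node~$S \in F$ contains exactly one of~$x,y$ and satisfies~$|u|_S \ge k$.
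We denote by~$W_F$ the space of functions on~$X(I)$ invariant under $F$-moves.
\end{definition}

\begin{lemma}
\label{lem:moves}
For a tree~$F$, composition along~$F$ is an isomorphism from the tensor product of the components of~$\Zin_k$ at the vertices of~$F$ onto~$W_F$.
\end{lemma}

\begin{proof}
There is nothing to prove if~$F = \{I\}$.
Otherwise, let~$S$ be a minimal node.
The map~$w \mapsto (w/S, w|_S)$ is onto.
Each fiber consists of a fixed prefix, ending with the $k$-th letter from~$S$, followed by all shuffles of two fixed words.
It is thus a single class under $\{S\}$-moves.
A move for another node either displaces a hidden letter, and is then an $\{S\}$-move, or it fixes~$w|_S$ and acts on~$w/S$ as a move for the contracted tree~$F/S$.
Conversely, every $F/S$-move lifts to the word whose hidden letters are all at the end.
Hence~$W_F = W_{F/S} \otimes \Zin_k(S)$, and we conclude by induction.
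\end{proof}

All our complexes are spanned by elements~$f \otimes S_1 \wedge \dots \wedge S_j$ of degree~$j$, where~$F = \{S_1, \dots, S_j\}$ is a forest and~$f$ is a function invariant under $F$-moves.
The differential is
\[
d(f \otimes S_1 \wedge \dots \wedge S_j) = \sum_i (-1)^{i-1} f \otimes S_1 \wedge \dots \wedge \widehat{S_i} \wedge \dots \wedge S_j .
\]
By Lemma~\ref{lem:moves}, the bar complex~$\B(I)$ of~$\Zin_k$ is obtained by taking all trees on~$I$ and dropping the term that omits~$I$.
For~$|I| = 1$, it is~$\K$ in degree~$0$.
Since no move affects the first $k$ letters, we have
\[
\B(I) = \bigoplus_{p \in I^k} \B(I,p),
\]
where~$\B(I,p)$ uses the functions supported on the words starting with~$p$.
Let~$\Tr(I)$ be the complex of trees with constant coefficients.
Its homology is the dual of~$\Lie(I)$ up to a sign twist.
It has rank~$(|I|-1)!$ and lies in degree~$|I|-1$~\cite{GK, Fresse}.

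\section{Light forests}

We will read words from left to right.
This section describes the part of the bar complex that remains undecided after a prefix has been read.

\subsection{States and families}

\begin{definition}
A \emph{state} is a pair~$(I,u)$, where~$u$ is a word on the finite set~$I$ in which each letter appears fewer than $k$ times.
Its \emph{length} is~$|u|$.
A letter is \emph{active} if it appears in~$u$, and \emph{fresh} otherwise.
A subset~$S \subseteq I$ is \emph{light} if~$|u|_S < k$, and a forest is \emph{light} if all its nodes are.
\end{definition}

A \emph{family}~$\cA$ assigns a complex~$\cA(I,u)$ to each state, naturally with respect to bijections.
We define
\[
(\cA \otimes \cA')(I,u) = \bigoplus_{I = S \sqcup S'} \cA(S, u|_S) \otimes \cA'(S', u|_{S'})
\qquad\text{and}\qquad
\partial\cA(I,u) = \bigoplus_x \cA(I,ux),
\]
where~$x$ ranges over the letters such that~$(I,ux)$ is a state.
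Note that~$\partial(\cA \otimes \cA') = (\partial\cA \otimes \cA') \oplus (\cA \otimes \partial\cA')$.
We write~$\cA_+$ for the part of~$\cA$ on non-empty sets, and~$\cA_{k-1}$ and~$\cA_{\ge k}$ for its parts of length~$k-1$ and of length at least~$k$.

Let~$X(I,u)$ be the set of words~$v$ such that~$uv \in X(I)$.
Let~$W_F(u)$ be the space of functions on~$X(I,u)$ invariant under the $F$-moves of~$uv$ that take place inside~$v$.
If~$F$ is light, no such move affects the first letter of~$v$.

\begin{definition}
The complex~$\cL(I,u)$ is spanned by the light forests~$F$ on~$I$ with coefficients in~$W_F(u)$.
The subcomplex~$\cM(I,u)$ uses only constant functions.
For~$I \ne \varnothing$, the subcomplex~$\cD(I,u) \cong \K^I \otimes \cM(I,u)$ uses the functions of the first letter of~$v$.
\end{definition}

\begin{lemma}
\label{lem:short}
The families~$\cL$ and~$\cM$ equal~$\K$ when~$|I| \le 1$, and so does~$\cD$ when~$|I| = 1$.
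All three are acyclic when~$|I| \ge 2$ and~$|u| < k$.
\end{lemma}

\begin{proof}
The first claim is clear.
In the second case, $I$ is light and creates no move, so that adding the node~$I$ is a contracting homotopy.
\end{proof}

\subsection{Nilpotent Lie algebras}

Let~$\mathfrak{n}(I,u)$ be the free Lie algebra on generators~$e_i$ of weight~$|u|_{\{i\}}$ for~$i \in I$, divided by all elements of weight at least~$k$.
If~$u$ contains each letter once, it is the free $(k-1)$-step nilpotent Lie algebra on~$I$.

\begin{proposition}
\label{prop:Lie}
The space~$H_j(\cM(I,u))$ is isomorphic to the multilinear part of~$H^{|I|-j}(\mathfrak{n}(I,u))$.
\end{proposition}

\begin{proof}
The maximal nodes and the uncovered letters of a light forest form a partition of~$I$ into light blocks.
Filter by the number~$r$ of blocks.
The graded complex is the sum, over all such partitions, of the tensor products of the complexes~$\Tr(S)$ of the blocks.
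Its homology is the sum of the tensor products of the duals of~$\Lie(S)$, in degree~$|I|-r$.
The next differential removes a maximal node, which is dual to the bracket.
We obtain the multilinear part of the Chevalley--Eilenberg complex of~$\mathfrak{n}(I,u)$.
As it occupies a single row, there are no further differentials.
\end{proof}

Fresh letters can be eliminated.

\begin{lemma}
\label{lem:fresh}
If~$y$ is fresh and~$|I| \ge 2$, then~$H_j(\cM(I,u)) \cong H_{j-1}(\cM(I \ssm y, u))^{\oplus (|I|-2)}$.
\end{lemma}

\begin{proof}
Delete~$y$ from a light forest, discarding singletons and repeated nodes, to get a light forest~$F'$ on~$I' = I \ssm y$.
Filter by~$|F'|$, and draw~$F'$ as a rooted tree by adding a ground vertex.
The forests over~$F'$ arise by attaching~$y$ to an internal vertex, in degree~$|F'|$, or to the middle of an edge, in degree~$|F'|+1$.
They form the cellular complex of this tree relative to its leaves.
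Its homology lies in the top degree, and a cycle is determined by its coefficients on the edges of the leaves, which are arbitrary with sum zero.
Removing a node of~$F'$ preserves these coefficients.
The first page is thus a single row, equal to~$|I'|-1$ copies of~$\cM(I',u)$ shifted by one.
\end{proof}

\begin{example}
\label{exm:two}
For~$k = 2$, no two active letters form a light set.
With~$r \ge 1$ active and~$f$ fresh letters, the homology of~$\cM$ therefore lies in degree~$f$, and has dimension~$(r-1)r \cdots (r+f-2)$.
\end{example}

\begin{example}
\label{exm:three}
For~$k = 3$ and without fresh letters, a light forest is a matching of the $r$ letters that appear once in~$u$.
Hence~$H_j(\cM) = \tilde H_{j-1}(M_r)$, where~$M_r$ is the matching complex of the complete graph on $r$ vertices.
In characteristic~$0$, this is the sum of the irreducible representations of~$\mathfrak{S}_r$ indexed by the self-conjugate partitions of~$r$ whose Durfee square has size~$r-2j$~\cite{Bouc}.
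\end{example}

\subsection{Half products}

For~$f \otimes \omega$ and~$f' \otimes \omega'$ in~$\cL$ on disjoint sets~$S$ and~$S'$, we set
\[
(f \otimes \omega) \cdot (f' \otimes \omega') = \big( v \mapsto f(v|_S) \, f'(v|_{S'}) \big) \otimes \omega \wedge \omega' .
\]
This makes~$\cL$ a commutative differential graded algebra, with subalgebra~$\cM$.
Multiplying further by the indicator of the event that~$v$ starts in~$S$ defines a chain map~${\prec} : \cL_+ \otimes \cL \to \cL_+$.
Extension by zero, from the words~$xv'$ to all of~$X(I,u)$, defines an injective chain map~$\iota : \partial\cL \to \cL_+$.
These maps preserve invariance because the first letter never moves.
Directly from the definitions,
\begin{equation}
\label{eq:half}
a \cdot b = a \prec b \pm b \prec a,
\qquad
(a \prec b) \prec c = a \prec (b \cdot c),
\qquad
\iota(a' \cdot c) = \iota(a') \prec c,
\end{equation}
for~$a,b \in \cL_+$, $a' \in \partial\cL$ and~$c \in \cL$, where the second identity also holds for~$b = 1$.
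Moreover, $\cD \prec \cM \subseteq \cD$ and~$\iota\partial\cM \subseteq \cD$.

Define families~$\cB^c \subseteq \cB$, concentrated in length~$k-1$ on non-empty sets, by
\[
\cB(S,u) = \bigoplus_{x \in S} \B(S,ux)
\qquad\text{and}\qquad
\cB^c(S,u) = \bigoplus_{x \in S} \one_{ux} \otimes \Tr(S).
\]
All subsets are light in this length.
We can thus view~$\cB$ as a graded subspace of~$\cL$, and~$\cB^c$ as a graded subspace of~$\cD$.

\begin{lemma}
\label{lem:next}
The half product induces isomorphisms of graded spaces
\[
\cB \otimes \cL \cong \cL_+ / \iota\partial\cL
\qquad\text{and}\qquad
\cB^c \otimes \cM \cong \cD / \iota\partial\cM .
\]
They become isomorphisms of complexes on the associated graded for the filtration by the size of the set carrying the first factor.
\end{lemma}

\begin{proof}
Let~$F$ be light for~$(I,u)$, and decompose~$W_F(u)$ according to the first letter~$x$ of~$v$.
Let~$S$ be the maximal node containing~$x$, or~$S = \{x\}$ if there is none.
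Then~$|u|_S < k-1$ if and only if~$(I,ux)$ is a state for which~$F$ is light.
These summands form~$\iota\partial\cL$.

If~$|u|_S = k-1$, then after~$x$ the letters in~$S$ move freely past all others.
The invariant functions thus depend only on~$v|_S$ and~$v|_{I \ssm S}$.
They form the tensor product of the functions of~$v|_S$ supported on words starting with~$x$ and invariant for the nodes inside~$S$, with the functions of~$v|_{I \ssm S}$ invariant for the other nodes.
These summands form~$\cB \prec \cL$.

Removing the node~$S$ gives a term in~$\iota\partial\cL$ or a term with a smaller set~$S$.
Removing any other node gives the differential of~$\cB \otimes \cL$.
The same proof applies to~$\cD$.
\end{proof}

\section{Bar homology}

\subsection{The model}

Let~$\cC(I,u) = 0$ if~$|u| < k$.
Otherwise, let~$\cC(I,u) \subset \cD(I,u)$ use the functions that vanish when~$v$ starts with the same letter as~$u$.
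In length at least~$k$, we then have
\[
\cD = \cM_+ \oplus \cC
\qquad\text{and}\qquad
\cC(I,u) \cong \cM(I,u)^{\oplus(|I|-1)} .
\]

\begin{definition}
\label{def:model}
The families~$\Gamma$, $\cP$, $\cJ$ and~$\cN$ are defined by
\[
\Gamma = \cC \oplus (\cJ_{\ge k} \otimes \cM),
\qquad
\cP = \bigoplus_{r \ge 0} \Gamma^{\otimes r},
\qquad
\cJ = \partial\Gamma \otimes \cP,
\qquad
\cN = \cM \otimes \cP .
\]
\end{definition}

The value~$\Gamma(I,u)$ depends only on values of~$\Gamma$ on smaller sets, or on~$I$ with a longer word, so the recursion is well founded.
The family~$\Gamma$ vanishes in length less than~$k$.
Hence~$\cJ$ vanishes in length less than~$k-1$, and~$\cJ_{k-1} = (\partial\Gamma)_{k-1}$.
We view~$\cJ$ as the part of~$\partial\cP$ where~$\partial$ acts on the first factor, and we equip~$\cP$ with the shuffle product.

By the same recursion, we define chain maps~$\varphi$ from~$\Gamma$, $\cP$ and~$\cN$ to~$\cL$.
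On~$\cC$, the map~$\varphi$ is the inclusion, and
\[
\varphi(j \otimes m) = \iota\varphi(j) \prec m,
\qquad
\varphi(1) = 1,
\qquad
\varphi(\gamma\pi) = \varphi(\gamma) \prec \varphi(\pi),
\qquad
\varphi(m \otimes \pi) = m \cdot \varphi(\pi),
\]
for~$j \in \cJ_{\ge k}$, $m \in \cM$, $\gamma \in \Gamma$ and~$\pi \in \cP$.
By the first two identities of~\eqref{eq:half}, the map~$\varphi : \cN \to \cL$ is a morphism of algebras.
This is the usual universal property of the half shuffle~\cite{Loday}.

\begin{lemma}
\label{lem:free}
The shuffle product~$\cJ \otimes \cP \to \partial\cP$ is an isomorphism.
\end{lemma}

\begin{proof}
We have~$\partial\cP = \cP \otimes \partial\Gamma \otimes \cP$.
For~$\gamma \in \partial\Gamma$, the shuffle of~$\gamma\pi$ with~$\pi'$ is~$\pm\pi'\gamma\pi$ plus terms with fewer factors before~$\gamma$.
The map is thus triangular.
\end{proof}

\subsection{The main theorem}

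We set~$\Gamma(I,p) = 0$ when~$(I,p)$ is not a state, and denote by~$[1]$ the shift that raises degrees by one.

\begin{theorem}
\label{thm:main}
For every~$k \ge 1$ and every non-empty finite set~$I$, the natural map
\[
\psi : \bigoplus_{p \in I^k} \Big( \Tr(I) \oplus \Gamma(I,p)[1] \Big) \longrightarrow \B(I),
\qquad
\omega \mapsto \one_p \otimes \omega,
\quad
\gamma \mapsto I \wedge \varphi(\gamma),
\]
is a quasi-isomorphism onto the bar complex of~$\Zin_k$.
So is the map~$\varphi : \cN \to \cL$.
Both statements hold over any commutative ring.
\end{theorem}

\begin{proof}
All complexes below are bounded complexes of free modules.
Tensor products of quasi-isomorphisms are therefore quasi-isomorphisms, over any ring.

\paraul{An auxiliary map}
Let~$\hat\cJ$ be a copy of~$\cJ_{k-1}[1]$, and let
\[
\cE = \cD \oplus (\cJ \otimes \cM) \oplus (\hat\cJ \otimes \cM),
\qquad\text{with}\qquad
d\hat\jmath = j - \widehat{dj}.
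\]
Define~$\theta : \cE \to \cL_+$ as the inclusion on~$\cD$, and by
\[
\theta(j \otimes m) = \iota\varphi(j) \prec m
\qquad\text{and}\qquad
\theta(\hat\jmath \otimes m) = \big( S \wedge \iota\varphi(j) \big) \prec m
\]
for~$j$ on the set~$S$.
The last formula makes sense because~$S$ is light in length~$k-1$, while it is not a node of any forest of~$\varphi(j)$.
Extend~$\theta$ to a chain map~$\cE \otimes \cP \to \cL_+$ by~$\theta(e \otimes \pi) = \theta(e) \prec \varphi(\pi)$.

\paraul{Comparison of~$\theta$ with~$\varphi$}
The inclusion~$\cM_+ \oplus \Gamma \subseteq \cE$ is a quasi-isomorphism.
Indeed, its cokernel is the sum of~$\cD/\cM_+$ in lengths less than~$k$, which is acyclic by Lemma~\ref{lem:short}, and of the cone of the identity of~$\cJ_{k-1}$ tensored with~$\cM$.

For~$\gamma \in \Gamma$ and~$m \in \cM$, define~$\gamma \prec m \in \cM_+ \oplus \Gamma$ as the half product in~$\cD$ if~$\gamma \in \cC$, and as~$j \otimes m'm$ if~$\gamma = j \otimes m'$.
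Define~$\sigma : \cN_+ \to (\cM_+ \oplus \Gamma) \otimes \cP$ by
\[
\sigma(1 \otimes \gamma\pi) = \gamma \otimes \pi,
\qquad
\sigma(m \otimes 1) = m \otimes 1,
\qquad
\sigma(m \otimes \gamma\pi) = m \otimes \gamma\pi \pm (\gamma \prec m) \otimes \pi,
\]
for~$m \in \cM_+$.
We have~$\cN_+ = (\cM_+ \oplus \Gamma) \otimes \cP$, and the very last term has a shorter factor in~$\cP$.
Hence~$\sigma$ is the identity plus a nilpotent chain map, so it is an isomorphism.
By~\eqref{eq:half}, we have~$\theta\sigma = \varphi$.
Consequently, at any state on a non-empty set, $\theta$ is a quasi-isomorphism if and only if~$\varphi$ is.

\paraul{Reading one more letter}
By Lemma~\ref{lem:free}, the subcomplex~$\big( \iota\partial\cM \oplus (\cJ \otimes \cM) \big) \otimes \cP$ of~$\cE \otimes \cP$ is isomorphic to~$\partial\cN$.
By~\eqref{eq:half}, the restriction of~$\theta$ to it is~$\iota \circ \partial\varphi$.
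We get a morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0 & \to & \partial\cN & \to & \cE \otimes \cP & \to & (\cE \otimes \cP)/\partial\cN & \to & 0 \\
& & \downarrow{\scriptstyle\partial\varphi} & & \downarrow{\scriptstyle\theta} & & \downarrow{\scriptstyle\bar\theta} & & \\
0 & \to & \partial\cL & \to & \cL_+ & \to & \cL_+/\iota\partial\cL & \to & 0 .
\end{array}
\]
By Lemma~\ref{lem:next}, the two quotients are~$(\cB^c \oplus \hat\cJ) \otimes \cN$ and~$\cB \otimes \cL$ as graded spaces.
Filter both by the size of the set~$S$ carrying the first factor.
The graded map of~$\bar\theta$ is then~$\psi \otimes \varphi$.

\paraul{Induction}
Assume that~$\varphi$ and~$\psi$ are quasi-isomorphisms on all sets smaller than~$I$.
Note that~$\varphi$ is the identity of~$\K$ on the empty set.
For~$|u| < k$, we have~$\cN(I,u) = \cM(I,u)$, so~$\varphi$ is a quasi-isomorphism at~$(I,u)$ by Lemma~\ref{lem:short}.

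For~$|u| \ge k$, we proceed by decreasing induction on~$|u|$, which is bounded by~$(k-1)|I|$.
The map~$\partial\varphi$ involves only longer words, so it is a quasi-isomorphism.
In the graded map of~$\bar\theta$, the set~$S$ satisfies~$|u|_S = k-1$, so both~$S$ and~$I \ssm S$ are proper subsets of~$I$.
Hence~$\bar\theta$ is a quasi-isomorphism, and so are~$\theta$ and~$\varphi$.

Finally, let~$|u| = k-1$.
We now know that~$\partial\varphi$ and~$\theta$ are quasi-isomorphisms at~$(I,u)$, hence so is~$\bar\theta$.
Its graded pieces with~$S \ne I$ are quasi-isomorphisms by assumption.
The remaining piece, with~$S = I$, is thus one as well.
This piece is~$\psi$ on the summands~$p = ux$ for~$x \in I$, and every~$p \in I^k$ has this form.
\end{proof}

\begin{remark}
\label{rem:summand}
Let~$(I,u)$ be a state with~$|u| \ge k$, and let~$p$ be the prefix of~$u$ of length~$k$.
Since~$\partial\Gamma$ is a direct summand of~$\cJ$, the complex~$\cC(I,u)$ is a direct summand of~$\Gamma(I,p)$.
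On the copy of~$\cM(I,u)$ indexed by the letter~$x$, the map~$\psi$ sends~$\omega$ to~$\one_{ux} \otimes I \wedge \omega$.
In particular, $H_j(\cM(I,u))$ is a direct summand of~$H_{j+1}(\B(I))$.
\end{remark}

\subsection{Poincar\'e series and numerology}

The \emph{Poincar\'e series} of a family~$\cA$ is
\[
\sum_{([n],u)} \sum_j \dim H_j(\cA([n],u)) \, q^j \, \frac{t^n}{n!} \, \frac{z^{|u|}}{|u|!} .
\]
It turns tensor products into products and~$\partial$ into~$\partial_z$.
Write~$[\,\cdot\,]_{\ge k}$ for the terms of degree at least~$k$ in~$z$, and~$[z^k]$ for the coefficient of~$z^k$.
Theorem~\ref{thm:main} and the K\"unneth formula give the following.

\begin{corollary}
\label{coro:series}
Let~$m$ be the Poincar\'e series of~$\cM$.
Then
\[
h(t,q) := \sum_{n,j} \dim H_j(\B([n])) \, q^j \, \frac{t^n}{n!} = \sum_{n \ge 1} n^{k-1} q^{n-1} t^n + q \, k! \, [z^k] \gamma,
\]
where the Poincar\'e series~$\gamma$ of~$\Gamma$ is computed recursively from
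\[
\gamma = \big[ t \, \partial_t m - m \big]_{\ge k} + m \, \Big[ \frac{\partial_z \gamma}{1-\gamma} \Big]_{\ge k} .
\]
\end{corollary}

\begin{example}
For~$k = 2$, Lemma~\ref{lem:short} and Example~\ref{exm:two} give
\[
m = 1 + t + \sum_{r \ge 1} \frac{t^r}{(1-qt)^{r-1}} \, \frac{z^r}{r!} .
\]
The first values of~$\dim H_j(\B([n]))/n!$ are:
\[
\begin{array}{c|rrrrr}
n \backslash j & 1 & 2 & 3 & 4 & 5 \\
\hline
2 & 3 & & & & \\
3 & 2 & 5 & & & \\
4 & 14 & 6 & 7 & & \\
5 & 126 & 48 & 12 & 9 & \\
6 & 1488 & 516 & 108 & 20 & 11
\end{array}
\]
Their alternating sums~$-3, 3, -15, -81, -1071$ are the coefficients of~$t^2, \dots, t^6$ in the compositional inverse of~$t + 3t^2 + 15t^3 + 105t^4 + \cdots$, as required by~\eqref{eq:Euler}.
For~$k = 3$ in characteristic~$0$, the series~$m$ is given by Lemma~\ref{lem:fresh} and Example~\ref{exm:three}.
\end{example}

\begin{corollary}
For~$k \ge 2$, we have~$H_j(\B([n])) \ne 0$ for all~$1 \le j \le n-1$.
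In particular, $\Zin_k$ is not finitely generated.
For~$k = 3$ and for~$k \ge 5$, the integral group~$H_3(\B([7]))$ has $3$-torsion, so the Betti numbers of~$\Zin_k$ depend on the characteristic.
\end{corollary}

\begin{proof}
Take~$n-j+1$ letters appearing $k-1$ times each in~$u$, and $j-1$ fresh letters.
No two active letters form a light set, so~$H_{j-1}(\cM([n],u)) \ne 0$ by Lemma~\ref{lem:fresh}.
For the last claim, take seven letters appearing~$\lceil k/3 \rceil$ times each.
Pairs are light and triples are not, so~$H_2(\cM) = \tilde H_1(M_7) = \mathbb{Z}/3$ over the integers, by~\cite{Bouc} (see also~\cite[Thm.~1.3]{SW}).
In both cases, we conclude by Remark~\ref{rem:summand}.
\end{proof}

\subsection{$k$-Leibniz operads}

Consider the quadratic operad generated by~$\Zin_k(2)$ subject to the relations that hold in~$\Zin_k(3)$.
We call its Koszul dual the \emph{$k$-Leibniz operad}~$\Leib_k$.
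Up to sign, the space~$\Leib_k(n)$ is dual to~$H_{n-1}(\B([n]))$, the space of cycles supported on binary trees.

\begin{corollary}
\label{coro:Leibniz}
For a state~$([n],u)$, let~$e(u)$ be the number of letters~$i$ such that~$[n] \ssm i$ is light.
Then
\[
\dim \Leib_k(n) = (n-1)! \, \Big( n^k + \sum_{|u| \ge k} \max \big( e(u)-1, 0 \big) \Big),
\]
where the sum runs over states.
For~$k = 1, 2, 3$, this equals~$n!$, $n! \, (2n-1)$ and~$n! \, (3n^2-2)$ respectively.
\end{corollary}

\begin{proof}
Each summand of~$\Gamma([n],p)$ is a tensor product of complexes~$\cM$ on the blocks of a partition of~$[n]$.
At least one block comes from~$\cC$ and is not light.
A light forest on a non-empty block~$A$ has at most~$|A|-1$ nodes, and at most~$|A|-2$ if~$A$ is not light.
Degree~$n-2$ thus occurs only in the summands~$\cC([n],u)$ of Remark~\ref{rem:summand}.

By Proposition~\ref{prop:Lie} and Hopf's formula, $H_{n-2}(\cM([n],u))$ is dual to the quotient of~$\Lie([n])$ by the spaces~$[e_i, \Lie([n] \ssm i)]$ for which~$[n] \ssm i$ is not light.
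The basis of iterated brackets with a prescribed innermost letter shows that~$\Lie([n])$ is the direct sum of any $n-1$ of the $n$ spaces~$[e_i, \Lie([n] \ssm i)]$.
The quotient thus has dimension~$(n-2)! \max(e(u)-1, 0)$, and it appears~$n-1$ times in~$\cC([n],u)$.

For~$k = 2$, only the $n(n-1)$ states of length~$2$ contribute.
For~$k = 3$, the states with multiplicities~$(1,1,1)$, $(2,1)$ and~$(2,2)$ contribute~$2n(n-1)(n-2)$, $3n(n-1)$ and~$3n(n-1)$.
\end{proof}

\section{Koszulity}

For~$k = 1$, there is no state of positive length, so~$\Gamma = 0$.
Theorem~\ref{thm:main} then recovers the fact that~$\Zin_1 = \gr\Zin_1 = \Zin_1^\bin$ is Koszul.
We now treat the other values of~$k$.

\subsection{No homogeneous presentation}

\begin{theorem}
\label{thm:noGrading}
For~$k \ge 2$, the operad~$\Zin_k$ has no weight grading.
In particular, it is neither quadratic nor Koszul.
\end{theorem}

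\begin{proof}
Suppose that a weight grading exists.
All binary operations have weight~$1$.
On three letters~$x,y,z$, the part of weight~$2$ is the space of decomposable operations
\[
D = W_{\{\{x,y\}\}} + W_{\{\{x,z\}\}} + W_{\{\{y,z\}\}} .
\]
Let~$\pr$ be the projection onto~$D$ given by the grading.
Let~$u = x^{k-1} y^{k-1} z$, and let~$d_j$ be the multiplicity of the letter~$j$ in~$u$.
The function~$\one_u = \sum_j \one_{uj}$ is invariant under the moves of the node~$\{x,z\}$, so it lies in~$D$.
The functions~$\delta_j = \pr(\one_{uj})$ therefore have sum~$\one_u$.

Take a new letter~$s$, and let~$\beta_j = \one_{j^{d_j} s} \in \Zin_k(\{j,s\})$.
Since~$d_j < k$, we have~$\one_{uj} \circ_j \beta_j = \one_{us}$ for each~$j \in \{x,y,z\}$.
Taking components of weight~$3$, we see that~$\chi = \delta_j \circ_j \beta_j$ does not depend on~$j$.
In a word of the support of~$\chi$, the first~$s$ is preceded by exactly~$d_j$ letters~$j$ for each~$j$.
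Such a word is thus of the form~$u'sv$, where~$u'$ is a rearrangement of~$u$.

Fix~$u'$.
The formula~$\chi = \delta_x \circ_x \beta_x$ shows that~$\chi(u'sv)$ depends only on~$v|_{\{y,z\}}$.
Similarly, it depends only on~$v|_{\{x,z\}}$.
As~$v$ contains~$x$ and~$y$ once each, these two subwords can be chosen independently.
Hence~$\chi(u'sv)$ is a constant~$c(u')$, that is, $\chi = \sum_{u'} c(u') \one_{u's}$.
Composition with~$\beta_j$ is injective, so~$\delta_j = \sum_{u'} c(u') \one_{u'j}$.
Summing over~$j$ gives~$\sum_{u'} c(u') \one_{u'} = \one_u$.
We obtain~$\one_{ux} = \delta_x \in D$.

However, writing~$Z = z^{k-1}$, the linear form
\[
f \longmapsto f(uxyZ) - f(uyxZ) - f(uZxy) + f(uZyx)
\]
vanishes on~$D$, because no pair of letters is light for~$u$.
It takes the value~$1$ on~$\one_{ux}$, a contradiction.
\end{proof}

\subsection{The $k \ge 3$ case}

\begin{theorem}
\label{thm:cubic}
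For~$k \ge 3$, neither~$\gr\Zin_k$ nor~$\Zin_k^\bin$ is quadratic.
\end{theorem}

\begin{proof}
Let~$I = \{a,b,c,d\}$ and~$u = a \, b \, c^{k-2} d^{k-2}$.
No triple is light, while the pairs~$ac$, $ad$, $bc$ and~$bd$ are.
The cycle~$ac - ad$ of~$\cM(I,u)$ is not a boundary.
Indeed, the sum of the coefficients of~$ac$ and~$bd$ vanishes on boundaries.
By Remark~\ref{rem:summand}, the cycle
\[
\zeta = \one_{ub} \otimes I \wedge (ac - ad)
\]
is non-zero in~$H_2(\B(I))$.

The function~$\one_{ub}$ lies in~$W_F$ both for~$F = \{ac, bd\}$ and for~$F = \{ad, bc\}$.
By Lemma~\ref{lem:moves}, the root labels of both trees of~$\zeta$ are decomposable.
Thus~$\zeta$ is a cycle of weight~$3$ in the bar complex of~$\Zin_k^\bin$.
If this operad were quadratic, $\zeta$ would be a boundary.

Likewise, $\zeta$ has filtration at least~$3$ in~$\B(I)$.
The filtration is finite, and its graded complex is the bar complex of~$\gr\Zin_k$.
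If~$\gr\Zin_k$ were quadratic, this graded complex would have no homology of degree~$2$ and weight at least~$3$, and~$\zeta$ would again be a boundary.
\end{proof}

\subsection{The $k = 2$ case}

We now assume~$k = 2$, and we construct a quadratic rewriting system for~$\gr\Zin_2$.

\paraul{Generators}
Let~$\alpha(x,y) = \one_{xx}$, $\beta(x,y) = \one_{xy}$ and~$\lambda = \alpha + \beta$ in~$\Zin_2(\{x,y\})$.

Unfolding Definition~\ref{def:model} decomposes~$\Gamma$ into summands indexed by \emph{expressions}.
An expression from~$\cC$ consists of a state~$(A,u)$ and a next letter~$x$ other than the first letter of~$u$.
An expression from~$\cJ_{\ge 2} \otimes \cM$ consists of a next letter~$x$, a non-empty sequence of subexpressions, and a state on a possibly empty set~$A$ for the factor~$\cM$.
In both cases, we call~$A$ the \emph{block} of the expression, and this occurrence of~$x$ its \emph{mark}.
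The summand is the tensor product of the complexes~$\cM$ of all blocks, including those of subexpressions.
We denote by~$\mu$ the total number of marks, and set~$\mu(\alpha) = \mu(\beta) = 0$.

An expression is \emph{rigid} if each of its blocks has only active letters or is a single fresh letter.
By Lemma~\ref{lem:short} and Example~\ref{exm:two}, its summand is then~$\K$, and all other summands have~$H_0 = 0$.
Each rigid expression of~$\Gamma(I,p)$ with~$|p| = 2$ gives, through~$\varphi$, a function~$g \in \Zin_2(I)$.
By Theorem~\ref{thm:main}, these functions, together with~$\alpha$, $\beta$ and their transposes, form a basis of the generators of~$\gr\Zin_2$.

The symmetric groups permute this basis freely, since the letters of a block are ordered by its state.
We choose a representative in each orbit.
Monomials in the generators are then planar trees with labeled leaves.

\paraul{Relations}
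By the definition of~$\varphi$, the function~$g$ is the indicator of the words starting with~$p$ and satisfying one condition for each mark.
Namely, the mark comes first among the unread occurrences of the letters of its own subexpression and of the later subexpressions in the same sequence.

Consider a block with active letters~$a_1, \dots, a_r$, in the order of its state, and let~$\omega$ be the corresponding mark.
The first occurrences of~$a_1, \dots, a_r$ precede~$\omega$.
Each second occurrence, unless it is~$\omega$, is only required to follow~$\omega$, because the other marks that it must follow precede~$\omega$.
We call~$a_2, \dots, a_r$ \emph{special} inputs of~$g$, and we call~$a_j$ \emph{marked} if its second occurrence is~$\omega$.

If the block comes from~$\cC$, let~$g_i$ for~$1 \le i \le r$ be the function obtained by marking~$a_i$ instead, and let~$G = g_1 + \dots + g_r$.
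The functions~$g_2, \dots, g_r$ are generators with the same special inputs and the same value of~$\mu$.
Below, $g \circ_a \beta$ stands for~$g \circ_a \beta(a,y)$, where~$y$ is a new letter, and similarly for~$\alpha$ and~$\lambda$.

\begin{lemma}
\label{lem:relations}
The following relations hold in~$\Zin_2$, where~$a_j$ is a special input:
\begin{align*}
\alpha(\alpha(x,y),z) & = \alpha \big( x, \lambda(y,z) + \lambda(z,y) \big), \tag{a} \\
\alpha(\beta(x,y),z) & = \beta(x, \lambda(y,z)), \tag{b} \\
\beta(\beta(x,z),y) & = \beta(x, \lambda(y,z)) - \beta(\alpha(x,z),y), \tag{c} \\
g \circ_{a_j} \beta & = g \circ_{a_1} \lambda - g \circ_{a_j} \alpha && \text{if $a_j$ is not marked,} \tag{d} \\
g \circ_{a_j} \alpha & = g \circ_{a_1} \lambda && \text{if $a_j$ is marked,} \tag{e} \\
g \circ_{a_j} \beta & = (G - g_2 - \dots - g_r) \circ_{a_1} \beta && \text{if $a_j$ is marked.} \tag{f}
\end{align*}
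\end{lemma}

\begin{proof}
Both sides of~(a) equal~$\one_{xx}$.
The operations~$\alpha(\beta(x,y),z)$, $\beta(x,\lambda(y,z))$ and~$\beta(\lambda(x,z),y)$ all equal~$\one_{xy}$, which gives~(b) and~(c).

The operation~$g \circ_{a_i} \lambda$ for unmarked~$a_i$, and the operation~$g \circ_{a_i} \alpha$ for marked~$a_i$, both equal the indicator of the words that satisfy the conditions of~$g$ and in which both letters~$y$ follow~$\omega$.
This gives~(d) and~(e).

Finally, $g_i \circ_{a_i} \beta$ is the indicator of the words in which the first~$y$ plays the role of~$\omega$ and all second occurrences of~$a_1, \dots, a_r$ follow it.
This does not depend on~$i$, which gives~(f).
\end{proof}

\begin{lemma}
\label{lem:marks}
Modulo decomposable operations, $G$ is a linear combination of generators~$g'$ with~$\mu(g') < \mu(g)$.
\end{lemma}

\begin{proof}
We use the notations of the proof of Theorem~\ref{thm:main}, and work in degree~$0$.
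Let~$V_s \subseteq \cL$ be the sum of the boundaries and of the image under~$\varphi$ of the part of~$\cN$ with at most $s$ marks in total.
As~$\varphi$ is multiplicative, $V_s \cdot V_{s'} \subseteq V_{s+s'}$.

In~$\cE$, we count no mark for~$\cM_+$, one for other elements of~$\cD$, and~$\mu(j)+1$ for~$j \otimes m$.
We claim that~$\theta$ sends the elements of~$\cE \otimes \cP$ with at most $s$ marks into~$V_s$.
On~$(\cM_+ \oplus \Gamma) \otimes \cP$, this holds because~$\theta = \varphi\sigma^{-1}$, and because~$\sigma$ and its inverse do not increase the number of marks.
The remaining elements come from~$\cJ_1 \otimes \cM$, or from~$\cD$ in length less than~$2$ on sets of size at least~$2$.
They are boundaries, and the claim follows.

The isomorphism of Lemma~\ref{lem:free} preserves the number of marks.
The claim and~\eqref{eq:half} thus give
\[
\iota(\partial V_s) \subseteq V_{s+1},
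\qquad
c \prec V_s \subseteq V_{s+1},
\qquad
m \prec \varphi(\pi) \in V_{\mu(\pi)},
\]
for~$c \in \cD$, $m \in \cM_+$ and~$\pi \in \cP$.
By~\eqref{eq:half} again, $g$ is built from constants using products and $\mu(g)$ operations of the form~$\iota(-)$ or~$c \prec -$.
The function~$G$ is obtained by replacing one factor~$c \prec \varphi(\pi)$ by~$m \prec \varphi(\pi)$, where~$m$ is the constant function on the block.
Hence~$G \in V_{\mu(g)-1}(I,p)$.

It remains to inspect this space.
Boundaries are decomposable by Lemma~\ref{lem:moves}.
The constant function gives~$\one_p$, which is either decomposable or a generator without mark.
The other elements are of the form~$m \cdot \varphi(\gamma)$ with~$\gamma \in \Gamma(S,p)$.
If~$S \ne I$, such an element is invariant under $\{S\}$-moves, hence decomposable.
If~$S = I$, it is a combination of boundaries and of generators with fewer marks than~$g$.
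\end{proof}

\paraul{Normal forms}
We call \emph{patterns} the left-hand sides of the relations~(a)--(f).
A monomial is \emph{normal} if none of its internal edges forms a pattern.
It is a \emph{chain} if all of them do.

\begin{theorem}
\label{thm:two}
The normal monomials form a basis of~$\gr\Zin_2$, and thus of~$\Zin_2$.
The operads~$\gr\Zin_2$ and~$\Zin_2^\bin$ are Koszul.
The Koszul dual of~$\gr\Zin_2$ has a basis indexed by the chains, and that of~$\Zin_2^\bin$ is~$\Leib_2$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:relations} and~\ref{lem:marks}, each pattern is rewritten in~$\gr\Zin_2$ as a combination of quadratic monomials.
We associate four statistics to a monomial:
\begin{itemize}
\item the sum~$\mu$ of the numbers of marks of its vertices,
\item the number~$s_1$ of pairs formed by a leaf and a special input on its path to the root,
\item the number~$s_2$ of pairs formed by a leaf and a second input of a vertex~$\alpha$ or~$\beta$ on this path,
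\item the number~$s_3$ of vertices~$\beta$.
\end{itemize}
Rewriting a pattern anywhere in a monomial decreases~$(\mu, s_1, -s_2, s_3)$ lexicographically.
Indeed, the last terms of~(c) and~(d) only decrease~$s_3$.
The other terms of~(a)--(c) preserve~$\mu$ and~$s_1$, and increase~$s_2$.
The terms coming from~$G$ decrease~$\mu$.
The remaining terms of~(d)--(f) preserve~$\mu$ and decrease~$s_1$, because the subtree grafted at~$y$ leaves the special input~$a_j$ for the non-special input~$a_1$.
As there are finitely many monomials in each arity, the normal monomials span~$\gr\Zin_2$.

We now count planar chains, with~$t$ for the leaves and~$q$ for the vertices.
The chains with root~$\alpha$ or~$\beta$ are the combs reading~$\alpha \cdots \alpha \beta \cdots \beta$ along first inputs.
Together with the trivial tree, they contribute~$\sum_n n q^{n-1} t^n$.
A chain with root~$g$ carries a comb~$\beta \cdots \beta$ at each unmarked special input, and a comb~$\alpha \cdots \alpha \beta \cdots \beta$ at each marked input.
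A block with~$r \ge 1$ active letters thus contributes~$t^r (1-qt)^{1-r}$ if it comes from~$\cM$.
If it comes from~$\cC$, it contributes
\[
(r-1) \, t^r (1-qt)^{-r} = (t \, \partial_t - 1) \big( t^r (1-qt)^{1-r} \big)
\]
after summing over the choices of the marked input.
These are the coefficients of the Poincar\'e series of~$\cM$ and~$\cC$ given by Example~\ref{exm:two}.
By Corollary~\ref{coro:series}, the generating series of the chains is therefore~$h(t,q)$.

Consider the monomial operad~$\cO$ in which all patterns are set to zero.
Its bar complex has a basis of monomials cut along some internal edges into normal pieces.
For a given monomial, the edges forming patterns must be cut, and the others may be cut or not.
The bar homology of~$\cO$ thus has a basis of chains cut along all their internal edges.
Applying~\eqref{eq:Euler} to~$\cO$ and to~$\Zin_2$, we find that both Hilbert series are inverse to~$h(t,-1)$.
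The normal monomials are therefore a basis of~$\gr\Zin_2$.

Next, filter the bar complex of~$\gr\Zin_2$ by the value of~$(\mu, s_1, -s_2, s_3)$ on the underlying monomial.
The graded complex is~$\B\cO$, whose homology in degree~$j$ has weight~$j$.
Hence~$\gr\Zin_2$ is Koszul, and the chains index a basis of its dual.

Finally, the binary generators are~$\alpha$, $\beta$ and~$\one_{xyy}$, and for the last one we have~$G = \beta$.
The rewriting rules among binary generators therefore hold in~$\Zin_2$ itself, and involve only binary generators.
The normal monomials in these generators span~$\Zin_2^\bin$, and they are independent by the above.
The same filtration shows that~$\Zin_2^\bin$ is Koszul.
In particular it is quadratic, so its dual is~$\Leib_2$.
\end{proof}

\section{Open questions}

\subsection{The differential of the minimal model?}

Theorem~\ref{thm:main} describes the generators of the minimal model of~$\Zin_k$, but not its differential.
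By Theorem~\ref{thm:noGrading}, this differential cannot be chosen quadratic when~$k \ge 2$.
Can it be expressed through the Lie algebras~$\mathfrak{n}(I,u)$?

\subsection{Parallel Zinbiel operads?}

The parallel $2$-Zinbiel operad of~\cite[Sect.~5.1]{HP} uses the first and the last letter of a word.
Its hidden letters are confined between two visible ones, so that Lemma~\ref{lem:next} does not apply.
Is its associated graded operad Koszul as well?

\end{document}
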